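\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\Bad}{\mathrm{Bad}}

\title{\small\bf UNIFORM POWER LAW BOUNDS FOR THE SOJOURN TIME\\
IN FIFO NETWORKS WITHOUT THE INDEPENDENCE ASSUMPTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study networks of first-in-first-out queues with Poisson arrivals and fixed
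routes, in which the requirements of a job at successive queues have equal
means but may be dependent. The main example is Kleinrock's message-switching
network, where a job keeps its size. We show that if routes have at most $L$
hops and all loads are at most $\rho<1$, then the sojourn time of a typical job
exceeds $x$ with probability at most $Cx^{-\alpha}$. The constants do not depend
on the size of the network, its topology, or the form of the dependence.
Kleinrock's independence assumption predicts an exponential bound, but we show
that the worst case over networks can be a power law, even for feedforward
networks with exponential or constant job sizes. We also show that Kleinrock's
formula for the mean sojourn time can be too small by an arbitrarily large
factor while the number of hops stays bounded.
\end{abstract}

\section{Introduction}
This paper asks how long a job stays in a network of first-in-first-out (FIFO)
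queues when its service requirements at different queues are dependent. The
network may have any size and any topology. The case of most interest is that of
identical requirements, in which a job draws a size once and every server on its
route must process that size.

Kleinrock \cite{Kleinrock} introduced this model for communication networks, and
made it tractable by letting each job draw a new exponential size at every queue.
Under this independence assumption the steady state has product form
\cite{Kelly}, and two predictions follow. Let $D$ be the sojourn time of a
typical job, $\Lambda$ the total arrival rate, and $\rho_i$ the load of queue
$i$. The mean of $D$ is
\begin{equation}\label{eq:K}
D_{\rm K}=\frac1\Lambda\sum_i\frac{\rho_i}{1-\rho_i}.
\end{equation}
If routes have at most $L$ hops, loads are at most $\rho$, and mean service times
are at most one, then also
\begin{equation}\label{eq:Ktail}
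\Prob\{D>x\}\le Le^{-(1-\rho)x/L}.
\end{equation}
Thus the load and the hop count control the delay, however large the network is.
We would like to know how much of this is true without the assumption.

Exact results are available mainly for queues in series. Boxma \cite{Boxma}
solved the two-queue model with identical service times, and Calo \cite{Calo}
treated longer lines. Along $L$ queues the delay can grow like $L\log L$
\cite{BLC}, so some dependence on $L$ must be allowed in any comparison with
\eqref{eq:K}. Gromoll, Terwilliger and Zwart \cite{GTZ} found the heavy traffic
limit of the plateaus that form behind a large job in Boxma's model. They present
that model as a prototype for networks with general topology and arbitrarily
correlated service times, and this is our starting point.

For constant sizes it was long conjectured that \eqref{eq:K} is an upper bound.
Stamoulis and Tsitsiklis \cite{ST} proved this for layered networks with
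Markovian routing. Harchol-Balter and Wolfe \cite{HW} extended it to all
Markovian routing, and gave a counterexample with fixed routes. One
counterexample leaves open whether \eqref{eq:K} is a bound up to a constant
factor.

For arbitrary routes, the basic positive result is Bramson's theorem \cite{B96}
that a subcritical FIFO network is stable when the mean service time depends only
on the queue. Without that condition stability can fail \cite{B94}. The theorem
concerns one network at a time and gives no bound on delay that is uniform over
networks. Uniform bounds are known for deterministic, regulated traffic, but only
at low load. Charny and Le Boudec \cite{CL} obtained one for $\rho<1/(L-1)$, and
showed that above this load the worst-case delay grows with the network; see also
\cite{Bennett}.

We prove that for Poisson traffic there is a uniform bound at every load below
one, and that it cannot have the form \eqref{eq:Ktail}. Explicitly, fix a job
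size distribution with an exponential moment, and take the supremum over all
networks with at most $L$ hops, loads at most $\rho$, and mean service times at
most one. Then for large $x$,
\[
x^{-\alpha'}\le\sup\Prob\{D>x\}\le Cx^{-\alpha}.
\]
The upper bound holds for every $L$ and every $\rho<1$. It allows arbitrary
dependence along a route, and infinite variance (Theorem \ref{thm:upper}). The
lower bound holds once $L$ and $\rho<1$ are large enough (Theorem
\ref{thm:lower}). We also show that $\E D/D_{\rm K}$ is unbounded over networks
with a fixed hop limit (Theorem \ref{thm:mean}). In particular, the conjecture
for constant sizes fails by every constant factor.

The idea of the upper bound is as follows. A FIFO queue acts on arrival times by
a monotone map, and a route acts by a composition of such maps. The composition
has average slope one, so the logarithm of its slope has nonpositive average over
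the entering jobs. But a busy queue receives the most jobs where its map is
steepest, so each queue makes a nonnegative contribution to this average. Hence
the slopes at busy queues are close to one, which is incompatible with loads
below one. This is a version of Bramson's entropy argument \cite{B96} that
follows jobs along their routes. A fluid limit cannot make it uniform, because a
queue may be shared by arbitrarily many routes of arbitrarily small rate. We use
a law of large numbers that holds simultaneously for all coarse descriptions of
the maps.

The lower bounds start from the effect studied in \cite{Boxma,GTZ}. In a line of
queues, a small job catches up with a large one and then follows it closely. If
the leading job suffers a very small delay, the two change order, and at a later
slow queue the leader is delayed by a whole service time. Many such lines sharing
one fast queue form an amplifier. A chain of amplifiers turns a modest random
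fluctuation into a pulse in a very large stream, and further queues trade the
rate of this stream for the duration of the pulse. This last step adapts an idea
of \cite{CL,Bennett}, in which a thin stream collects delay at several queues and
hands it on to the next stream.

Section \ref{s:model} defines the model and states the results. Section
\ref{s:maps} contains the pathwise part of the upper bound, and Section
\ref{s:upper} completes its proof. Section \ref{s:amp} builds the amplifier,
which is applied to the tail in Section \ref{s:lower} and to the mean in Section
\ref{s:mean}.

\subsection{Notation}
We write $[x]^+=\max(x,0)$, and $f(t-)$ for a left limit. The statement
$x=y\pm z$ means $|x-y|\le z$. The letter $C$ denotes a finite constant that may
change from line to line; what it may depend on is stated in each part. Symbols
introduced in Sections \ref{s:maps} and \ref{s:upper} are local to those two
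sections.

\section{Network model and main results}\label{s:model}

\subsection{Definition of the model}
A network has finitely many single-server FIFO stations with unlimited buffers.
Station $i$ has {\it speed} $c_i\ge1$; the lower bound fixes the unit of time.
There are finitely many {\it routes} $r=(r_1,\dots,r_{|r|})$, each a sequence of
stations with repetitions allowed. Jobs enter the routes according to independent
Poisson processes of rates $\lambda_r$, and $\Lambda=\sum_r\lambda_r$.

A job $m$ on route $r$ has positive {\it requirements}
$s_{m,1},\dots,s_{m,|r|}$, each of mean one, and its $k$th service lasts
$s_{m,k}/c_{r_k}$. The requirement vectors of different jobs are independent of
each other and of the entry times, and their law depends only on the route.
Nothing is assumed about the dependence within a vector. The network has {\it
identical requirements with law} $G$ if $s_{m,k}=s_m$ for all $k$, where the {\it
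size} $s_m$ has law $G$. The arrival rate and the {\it load} of station $i$ are
\[
\Lambda_i=\sum_r\lambda_r\#\{k:r_k=i\},\qquad\rho_i=\Lambda_i/c_i .
\]

The {\it workload} $W_i(t)$ is the time station $i$ needs to finish the jobs
present at time $t$. It is right-continuous, and $f_i(t)=t+W_i(t)$ is
nondecreasing. However simultaneous arrivals are ordered,
\begin{equation}\label{eq:dep}
\text{a job arriving at $i$ at time $t$ leaves at a time in }(f_i(t-),f_i(t)].
\end{equation}
The {\it net input} $N_i(u,t)$ is the total requirement arriving at $i$ in
$(u,t]$, divided by $c_i$, minus $t-u$. For $u\le t$,
\begin{equation}\label{eq:refl}
W_i(t)=\max\Big\{W_i(u)+N_i(u,t),\ \sup_{u\le v\le t}N_i(v,t)\Big\}.
\end{equation}

For a network that is empty at time zero, define
\[
\Prob\{D>x\}=\limsup_{T\to\infty}\frac{1}{\Lambda T}\,
\E\,\#\{\text{jobs entering in $(0,T]$ with sojourn time}>x\}.
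\]
A network is {\it feedforward} if its stations can be numbered so that every
route is strictly increasing. If such a network has all loads below one, then
Loynes' theorem \cite{Loynes}, applied station by station, gives a stationary
ergodic version on the whole time axis, with $W_i(t)=\sup_{v\le t}N_i(v,t)$. The
initially empty network couples with this version in finite time, so $D$ is then
the stationary sojourn time of a typical job.

\subsection{Assumptions and results}
Our first result needs only a moment of order greater than one.

\begin{thm}\label{thm:upper}
Let $L\ge1$, $\rho<1$, $p\in(1,2]$ and $\mu<\infty$. There are $C<\infty$ and
$\alpha>0$, depending only on these four numbers, such that
\[
\Prob\{D>x\}\le Cx^{-\alpha},\qquad x>0,
\]
in every network with $|r|\le L$, $\rho_i\le\rho$ and $\E s_{m,k}^p\le\mu$ for
all $r,i,m,k$.
\end{thm}

For the other two results, let $G$ be any law on $(0,\infty)$ with mean one and
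$\int e^{ys}G(ds)<\infty$ for some $y>0$. The exponential law and the point mass
at one are included.

\begin{thm}\label{thm:lower}
There are $L$, $\rho<1$ and $\alpha'<\infty$, depending only on $G$, with the
following property. For every large $x$ there is a feedforward network with
identical requirements with law $G$, at most $L$ hops per route and loads at most
$\rho$, in which
\[
\Prob\{D>x\}\ge x^{-\alpha'}.
\]
\end{thm}

Under the independence assumption, the mean sojourn time on route $r$ is
$D_{\rm K}(r)=\sum_k(c_{r_k}-\Lambda_{r_k})^{-1}$.

\begin{thm}\label{thm:mean}
There are $L$ and $\rho<1$, depending only on $G$, such that for every $A<\infty$
each of the following occurs in some feedforward network with identical
requirements with law $G$ and at most $L$ hops per route.
\begin{enumerate}
\item[(i)] All loads are at most $\rho$, and the mean sojourn time on some route
$r$ exceeds $AD_{\rm K}(r)$.
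\item[(ii)] All loads are below one, and $\E D>AD_{\rm K}$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:upper} concerns a typical job of the whole network, as
\eqref{eq:K} does, and not each route separately. Our exponents $\alpha$ and
$\alpha'$ are far apart, and the examples use stations of widely different
speeds. In (ii) some loads tend to one as $A\to\infty$. We do not decide whether
$\E D$ is bounded when $G$, $L$ and $\rho$ are all fixed.

\section{Trajectories as orbits of monotone maps}\label{s:maps}
Fix a network as in Theorem \ref{thm:upper}. Everything in this section holds for
each sample path. Let $K\ge2$ be a constant, to be chosen in Lemma
\ref{lem:entropy} as a function of $L$ and $\rho$, and put
\[
K_1=K^{L+1},\qquad\theta=1/K_1,\qquad\zeta=\theta/(LK_1^L).
\]
Constants $C$ may depend on $L,\rho,p,\mu$ and $K$ only. Let $a\ge1$ and
$B=2^qa$, where the integer $q=q(K,L)$ is given by Lemma \ref{lem:rough}. Let $T$
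be a multiple of $B$.

We freeze the workloads at time $T$, setting $W_i(t)=W_i(T)$ for $t>T$. The {\it
trajectory} of a job entering route $r$ at time $y_0\le T$ is
$y_0,\dots,y_{|r|}$. Here $y_k$ is its $k$th departure time if $y_{k-1}\le T$, and
$y_k=f_{r_k}(y_{k-1})$ otherwise. In both cases
\begin{equation}\label{eq:traj}
f_{r_k}(y_{k-1}-)\le y_k\le f_{r_k}(y_{k-1}).
\end{equation}

\subsection{Coarse description of the workloads}
Each station has its own copy of the time axis. The {\it weight} $|Q|$ of a set
$Q$ on the axis of station $i$ is $c_i$ times its Lebesgue measure. Let
\[
V(x)=\sum_i|\{t\in(0,T]:W_i(t)>x\}|.
\]
Divide each copy of $(0,T]$ into {\it blocks} $(u,u+B]$. A block is {\it low} if
$W_i\le2a$ on its closure. It is {\it high} if it is not low and $W_i>a$ on its
closure, and it is {\it mixed} otherwise. Let $\sH$ and $\sM$ be the total weights
of the high and of the mixed blocks.

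\begin{lem}\label{lem:mixed}
We have $V(2a)\le\sH+\sM$, $\sH\le V(a)$, and
\[
\sM\le2^{q+1}\big(V(a)-V(2a)\big)+B\sum_ic_i .
\]
\end{lem}
\begin{proof}
The first two bounds are immediate. The closure of a mixed block contains a
passage of $W_i$ from $(2a,\infty)$ down to $[0,a]$, or a passage in the other
direction. Since $W_i$ decreases at unit rate, each downward passage spends time
at least $a$ in $(a,2a]$. Between two upward passages there is a downward one. So
station $i$ has at most $1+2\,\mathrm{Leb}\{t\le T:a<W_i(t)\le2a\}/a$ mixed
blocks.
\end{proof}

Call $b=2^{-j}B$, with $j\ge0$ an integer, {\it admissible} if $b\ge9a/\zeta$.
Given such a $b$, divide the blocks into {\it cells} $(u,u+b]$. A cell inherits
the type of its block, and is {\it active} if it is high or mixed.

\begin{defn}
At the multiples $t$ of $b$ in $[0,T]$ let
\[
g_i(t)=t+a\big\lfloor[W_i(t)-2a]^+/a\big\rfloor .
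\]
Extend $g_i$ linearly over each cell, and with slope one beyond $T$. Write
$\gamma_Q$ for the slope of $g_i$ on the cell $Q$.
\end{defn}

At these grid points $g_i(t)$ is $\max(t,f_i(t)-2a)$ rounded down to a multiple
of $a$. So $g_i$ is nondecreasing, and $0\le f_i-g_i\le3a$ at the grid points.
Also $g_i(0)=0$, and $g_i$ is the identity on low blocks. Put
$\sB=\sum_ic_i(g_i(T)-T)$. Then
\begin{equation}\label{eq:S}
\sS:=\sH+\sM+\sB=\sum_{Q\text{ active}}\gamma_Q|Q| ,
\end{equation}
and $\sS$ does not depend on $b$. An active cell is {\it flat} if $\gamma_Q<1/K$
and {\it steep} if $\gamma_Q>K_1$. A high cell that is not steep is {\it rough} if
$|f_i-g_i|>\zeta b$ somewhere on its closure. The next lemma is a standard
pigeonhole argument over scales, of the kind known as quantitative
differentiation.

\begin{lem}\label{lem:rough}
If $q=q(K,L)$ is large enough, there is always an admissible $b$ for which the
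rough cells have total weight at most $\theta\sS$.
\end{lem}
\begin{proof}
On the high blocks let $d_j$ be the step function whose value on a cell of length
$2^{-j}B$ is the slope of the chord of $f_i$ over that cell. Integrating with
respect to weight, we have $\int d_j=\int d_0\le2\sS$. Hence
$\varphi_j=\int\sqrt{d_j}$ lies in $[0,2\sS]$. Fix an integer $z$ with
$(K_1+1)2^{-z}\le\zeta/3$.

Let $Q$ be a rough cell of admissible length $b=2^{-j}B$. Let $d\le K_1+1$ be its
chord slope, let $d'=d_{j+z}$, and let $\langle\cdot\rangle$ denote the average
over $Q$. The chord is within $3a\le\zeta b/3$ of $g_i$. At the points of the
finer grid, $f_i$ is within $b\langle|d'-d|\rangle$ of the chord. By monotonicity
the distance at other points is larger by at most $d2^{-z}b\le\zeta b/3$. Thus
$\langle|d'-d|\rangle\ge\zeta/3$. Since $\langle d'\rangle=d$, the Cauchy--Schwarz
inequality gives
\[
\zeta^2/9\le4d\,\big\langle(\sqrt{d'}-\sqrt d)^2\big\rangle
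=8d^{3/2}\big\langle\sqrt d-\sqrt{d'}\big\rangle .
\]
So $\langle\sqrt d-\sqrt{d'}\rangle\ge\omega$ for some $\omega=\omega(K,L)>0$. On
all other high cells this average is nonnegative by Jensen's inequality. The rough
cells therefore have weight at most $(\varphi_j-\varphi_{j+z})/\omega$. If
$n\ge2/(\omega\theta)$, this is at most $\theta\sS$ for one of
$j=0,z,\dots,(n-1)z$. Take $q$ with $2^{q-nz}\ge9/\zeta$.
\end{proof}

From now on $b$ is the largest such length. Let $\sA(Q)$ be the total requirement
arriving at the station of $Q$ during $Q$. It equals $c_i$ times the sum of the
increment of $W_i$ and the busy time. Since $3a/b\le K^{-2}$,
\begin{equation}\label{eq:A}
\begin{aligned}
\sA(Q)&=(\gamma_Q\pm K^{-2})|Q|&&\text{if $Q$ is high},\\
\sA(Q)&\ge(\gamma_Q-1-K^{-2})|Q|&&\text{if $Q$ is mixed}.
\end{aligned}
\end{equation}
Call the mixed, steep and rough cells {\it marked}. Let $\Phi_i$ consist of the
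marked cells of station $i$, and of all points within distance $\theta b$ of an
endpoint of one of its active cells. By \eqref{eq:S} the steep cells have weight
at most $\theta\sS$, so
\begin{equation}\label{eq:Phi}
\sum_i|\Phi_i|\le6\theta\sS+\sM .
\end{equation}

\subsection{Orbits}
Let $\nu$ be the measure $\lambda_r\,dt$ on pairs $(r,t)$ with $t\in(0,T]$. The
{\it orbit} of $(r,t)$ is given by $t_0=t$ and $t_k=g_{r_k}(t_{k-1})$. If $t_{k-1}$
lies in an active cell $Q$ of station $r_k$, put $h_k=1$ and $\gamma_k=\gamma_Q$.
Otherwise, and for $k>|r|$, put $h_k=0$ and $\gamma_k=1$. Then
$J_k=\gamma_1\cdots\gamma_k$ is the derivative of $t_k$ with respect to $t$, for
almost every $t$; here $J_0=1$. By a change of variables, for any Borel sets $E_i$,
\begin{equation}\label{eq:cov}
\int\sum_{k\le|r|}J_{k-1}1_{\{t_{k-1}\in E_{r_k}\}}\,d\nu
\le\sum_i\Lambda_i\mathrm{Leb}(E_i)\le\rho\sum_i|E_i| .
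\end{equation}

Hop $k$ of $(r,t)$ is {\it bad} if $t_{k-1}$ lies in $\Phi_{r_k}$ or in a flat cell
of $r_k$. Let $\Bad$ be the set of pairs with a bad hop, and $\Good$ its
complement. We identify a job with the pair formed by its route and entry time.

\begin{lem}\label{lem:shadow}
Suppose that the first $k-1$ hops of a job are not bad and that
$t_{k-1}\notin\Phi_{r_k}$. Then an active cell of $r_k$ contains $y_{k-1}$ if and
only if it contains $t_{k-1}$.
\end{lem}
\begin{proof}
By the definition of $\Phi_{r_k}$ it suffices to show $|y_{k-1}-t_{k-1}|\le\theta b$.
Suppose $|y_{j-1}-t_{j-1}|\le\theta b$ and hop $j$ is not bad. Then either both
points lie in one high cell that is neither steep nor rough, or the interval
between them meets no active cell. In the second case $g_{r_j}$ has slope one
there and is within $3a$ of $f_{r_j}$. In both cases \eqref{eq:traj} gives
$|y_j-t_j|\le K_1|y_{j-1}-t_{j-1}|+\zeta b$. As $y_0=t_0$, induction yields
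$|y_j-t_j|\le jK_1^j\zeta b\le\theta b$ for $j\le k-1$.
\end{proof}

The {\it test functions} are the following functions of $(r,t)$, for $1\le k\le L$:
\[
1_{\Bad},\qquad
1_{\{\text{the first bad hop is $k$, and }t_{k-1}\notin\Phi_{r_k}\}},\qquad
h_k1_{\Good},\qquad\frac{h_k1_{\Good}}{K\gamma_k}.
\]
They take values in $[0,1]$. Put $s_{m,k}=1$ for $k=0$ and for $k>|r|$, and let
\[
\sE=\max_{\psi}\max_{0\le k\le L}\Big|\sum_ms_{m,k}\psi(m)-\int\psi\,d\nu\Big| ,
\]
where $\psi$ runs over the test functions and $m$ over the jobs entering by time
$T$.

\begin{lem}\label{lem:bad}
$\nu(\Bad)\le8\sS/K+K^L\sM+L\sE$.
\end{lem}
\begin{proof}
If $k$ is the first bad hop, then $J_{k-1}\ge K^{-L}$. By \eqref{eq:Phi} and
\eqref{eq:cov}, the pairs whose first bad hop is in some $\Phi_i$ have measure at
most $K^L(6\theta\sS+\sM)=6\sS/K+K^L\sM$. For the other bad pairs, the first bad
hop is in a flat high cell. By Lemma \ref{lem:shadow}, a job of this kind really
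arrives in that cell. By \eqref{eq:A}, the total requirement arriving in flat high
cells is at most $2\sH/K$. So these pairs have measure at most $2\sH/K+L\sE$.
\end{proof}

We now carry out the entropy argument.

\begin{lem}\label{lem:entropy}
If $K=K(L,\rho)$ is large enough, then $\sS\le C(\sM+\sE)$.
\end{lem}
\begin{proof}
Write $\sR$ for any quantity of the form $C_L\sS/K+C(\sM+\sE)$, where $C_L$ depends
only on $L$. Thus $\nu(\Bad)\le\sR$. We claim that
\begin{align}
\int_{\Good}\sum_kh_k\,d\nu&\ge\sS-\sR,\label{eq:a}\\
\int_{\Good}\sum_kh_k/\gamma_k\,d\nu&\le\sH+\sR,\label{eq:b}\\
\int_{\Good}\sum_k\log\gamma_k\,d\nu&\le\sB+\sR,\label{eq:c}\\
\int_{\Good}\sum_kh_kJ_{k-1}\,d\nu&\le\rho\sS.\label{eq:d}
\end{align}
By \eqref{eq:S} and \eqref{eq:A}, the requirement arriving in active cells is at
least $\sS-\sM-\sS/K$. Bad jobs bring at most $L(\nu(\Bad)+\sE)$ of it. By Lemma
\ref{lem:shadow}, good jobs bring $\sum_{m,k}s_{m,k}(h_k1_{\Good})(m)$. This proves
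\eqref{eq:a}. The same lemma shows that
$\sum_{m,k}s_{m,k}(h_k1_{\Good}/\gamma_k)(m)$ is at most the sum of
$\sA(Q)/\gamma_Q$ over the high cells that are not flat. That sum is at most
$(1+1/K)\sH$, which proves \eqref{eq:b}. Each $g_i$ fixes $0$ and is a translation
on $[T,\infty)$, so
\[
\int(J_L-1)\,d\nu=\sum_i\Lambda_i(g_i(T)-T)\le\sB .
\]
Now \eqref{eq:c} follows from $\log J_L\le J_L-1$ on $\Good$ and $J_L-1\ge-1$ on
$\Bad$. Finally \eqref{eq:d} is a case of \eqref{eq:cov}.

Let $\chi(\gamma)=\log\gamma-1+1/\gamma$. This function is nonnegative, vanishes at
one, and is strictly decreasing on $(0,1]$. Since $\sH+\sB\le\sS$, the bounds
\eqref{eq:a}--\eqref{eq:c} give
\[
\int_{\Good}\sum_k\chi(\gamma_k)\,d\nu\le\sR .
\]
Put $\beta=(1+\rho)/2$ and $C_0=L/\chi(\beta^{1/L})$. On $\Good$ we have
\[
\sum_kh_k(\beta-J_{k-1})\le C_0\sum_k\chi(\gamma_k).
\]
Indeed, the left side is at most $L$, and it can be positive only if some
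$\gamma_j<\beta^{1/L}$. Integrate, and use \eqref{eq:a} and \eqref{eq:d}, to get
$(\beta-\rho)\sS\le(C_0+1)\sR$. It remains to choose $K$ with
$(C_0+1)C_L/K\le(\beta-\rho)/2$.
\end{proof}

\begin{coro}\label{coro:count}
At most $C(\sS+\sE)$ jobs enter by time $T-2aL$ and have sojourn time greater than
$2aL$.
\end{coro}
\begin{proof}
By Lemma \ref{lem:shadow}, a good job that enters by $T-2aL$ and has all $h_k=0$
arrives only in low blocks, and spends at most $2a$ at each hop. The remaining jobs
number at most $\nu(\Bad)+\int_{\Good}\sum_kh_k\,d\nu+(L+1)\sE$. Apply Lemma
\ref{lem:bad}, and \eqref{eq:d} with $J_{k-1}\ge K^{-L}$.
\end{proof}

\section{Uniform bound for the sojourn time}\label{s:upper}
The test functions depend on the sample path. We control $\sE$ by counting their
possible restrictions to the sample, in the manner of Vapnik and Chervonenkis
\cite{VC}. The count involves neither the number of routes nor the number of
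stations. Terms written $o(T)$ may depend on the network and on $a$.

\begin{lem}\label{lem:lln}
$\E\,\sE\le Ca^{-(p-1)/5}\Lambda T+o(T)$.
\end{lem}
\begin{proof}
With probability tending to one, the jobs entering by time $T$ have total
requirement at most $2L\Lambda T$. The complementary event contributes $o(T)$, by
uniform integrability. On this event $V(a)+\sB\le2L\Lambda T$, so
$\sS\le C\Lambda T$ for large $T$ by Lemma \ref{lem:mixed}. Since $c_i\ge1$ and
$b\ge a$,
\begin{equation}\label{eq:size}
\sum_{Q\text{ active}}(1+\gamma_Q)\le n_*:=\lceil C\Lambda T/a\rceil .
\end{equation}

A {\it chart} consists of an admissible $b$, a set of active cells, a subset of
marked cells, and continuous nondecreasing maps $g_i$ satisfying \eqref{eq:size}.
We require that $g_i(t)\ge t$, with equality at zero and on inactive cells. We also
require $g_i$ to be linear on cells, to take values in $a\mathbb Z$ at grid points,
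and to have slope one beyond $T$. Each chart defines test functions as above, and
it suffices to bound the supremum of $\sE$ over all charts.

Fix $n$ pairs $(r,t)$. Their orbits and test function values can be found as
follows. For each pair and each hop in turn, inspect the cell containing
$\min(t_{k-1},T)$ and its neighbors. When an undisclosed active cell is met,
disclose the maximal run of consecutive active cells that contains it, with its
marks and slopes. The map $g_i$ fixes the left end of the run, so this determines
$g_i$ on the run.

There are at most $3Ln$ inspections, and at most $n_*$ of them cause a disclosure.
A run is specified by its length, the position of the inspected cell in it, its
marks, and the integers $\gamma_Qb/a\le2^q\gamma_Q$. In unary notation this takes at
most $C\sum(1+\gamma_Q)$ bits, the sum being over the run. All disclosures together
thus take at most $Cn_*$ bits. There are at most $q+1$ values of $b$. So the number
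of vectors of test function values on the $n$ pairs is at most
\[
2^{Cn_*}\binom{3Ln+n_*}{n_*}\le e^{\Psi(n)},\qquad
\Psi(n)=Cn_*+n_*\log(1+3Ln/n_*).
\]

Now let $n$ be the number of jobs entering by time $T$. Given $n$, the jobs form an
independent sample, and $s_{m,k}\psi(m)$ has mean $\int\psi\,d\nu/(\Lambda T)$ for a
fixed chart. We use two standard inequalities \cite{BLM}. By symmetrization, the
expected supremum of the absolute centered sums is at most twice that of
$|\sum_m\eps_ms_{m,k}\psi(m)|$, with independent random signs $\eps_m$. For $n'$
vectors $v$ of Euclidean norm at most $\sigma$, we have
$\E\max_v|\sum_m\eps_mv_m|\le\sigma\sqrt{2\log(2n')}$. Splitting the requirements at
$\sqrt a$, we bound the contribution of each $k$ by
\[
2\,\E\sum_ms_{m,k}1_{\{s_{m,k}>\sqrt a\}}
+C\,\E\Big(\sqrt a\,\Psi(n)\sum_ms_{m,k}\Big)^{1/2}+\E|n-\Lambda T| .
\]
By concavity, $\E\Psi(n)\le C\Lambda T\log(2a)/a$ for large $T$. By the
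Cauchy--Schwarz inequality, the display is at most
$C\Lambda T\big(a^{-(p-1)/2}+a^{-1/4}\sqrt{\log2a}\big)+o(T)$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:upper}.}
By Lemmas \ref{lem:mixed} and \ref{lem:entropy}, there is a constant $C_1$ with
\begin{equation}\label{eq:hole}
V(2a)\le\sS\le C_1\big(V(a)-V(2a)\big)+C\sE+CB\sum_ic_i .
\end{equation}
Let $v(a)=\limsup_T\E V(a)/(\Lambda T)$, which is at most $L$. By monotonicity in
$T$, restricting $T$ to multiples of $B$ changes neither $v$ nor $\Prob\{D>x\}$. Add
$C_1V(2a)$ to both ends of \eqref{eq:hole}, as in the hole-filling method for
elliptic equations. Lemma \ref{lem:lln} gives
\[
v(2a)\le\frac{C_1}{C_1+1}\,v(a)+Ca^{-(p-1)/5}.
\]
By iteration, $v(a)\le Ca^{-\alpha}$ when $a$ is a power of two, for some
$\alpha\in(0,(p-1)/5)$ that depends only on $C_1$ and $p$. Corollary
\ref{coro:count}, \eqref{eq:hole} and Lemma \ref{lem:lln} now yield
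\[
\Prob\{D>2aL\}\le C\big(v(a)+a^{-(p-1)/5}\big)\le Ca^{-\alpha}.
\]
The theorem follows by monotonicity in $x$.\hfill$\blacksquare$

\section{An amplifier built from tandem queues}\label{s:amp}
From here on, all networks are feedforward and stationary, and have identical
requirements with law $G$. Constants depend only on $G$. The {\it work} of a set of
jobs is the sum of their sizes.

\subsection{A single module}
Fix an integer $n\ge2$. A {\it module} receives jobs at the times
$\dots<e_m<e_{m+1}<\dots$ of a Poisson process of rate $1/10$. Each job is
independently a {\it probe} or an {\it escort}, with equal probabilities. The jobs
first pass through a private line of stations, and job $m$ is {\it released} from
the line at time $t_m$.

If $G$ is not a point mass, the line consists of $n$ stations of speed $n$. If $G$
is the point mass at one, all jobs pass through one station of speed one, and the
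probes then pass through $n-1$ stations of speed $n$.

After release, an escort goes to the private {\it merge station} of the module,
which has speed one, and then leaves the network. A probe goes first to a station
called the {\it gate}, which it shares with other traffic, and then to the merge
station.

Write $S_{k,m}=s_k+\dots+s_m$. Call $m$ {\it tight} if $m$ is a probe, $m+1$ is an
escort, and $t_{m+1}-t_m\le1/n$.

\begin{lem}\label{lem:line}
We have
\begin{equation}\label{eq:gap}
t_{m+1}-t_m\ge s_{m+1}/n,\qquad e_m\le t_m\le1+\max_{k\le m}(e_k+S_{k,m}).
\end{equation}
There is $\kappa>0$, not depending on $n$, such that for a typical job $m$,
\[
\E\big[s_ms_{m+1}1_{\{m\text{ is tight}\}}\big]\ge20\kappa .
\]
\end{lem}
\begin{proof}
Suppose $G$ is not a point mass. The first bound holds because both jobs leave the
same station of speed $n$. Unrolling the recursion for departure times in a tandem
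queue gives the classical formula (compare \cite{Calo} and \cite[Lemma 3.2]{GTZ})
\[
t_m=\max_{k\le m}\Big(e_k+\tfrac1nS_{k,m}+\big(1-\tfrac1n\big)\max_{k\le j\le m}s_j\Big),
\]
which implies the other bounds. It also shows that $t_{m+1}=t_m+s_{m+1}/n$ whenever
$e_{m+1}-e_m\le s_m-s_{m+1}$. This condition and $s_{m+1}\le1$ hold together with
positive probability, and neither involves $n$.

Suppose all sizes are one. Departures from the first station are at least one time
unit apart, and every probe is then delayed by exactly $1-1/n$. This gives
\eqref{eq:gap}. A probe $m$ followed by an escort is tight whenever
$e_{m+1}-e_m\le1$.
\end{proof}

Let $d_m$ be the time at which job $m$ leaves the merge station. If the gate caused
no delay, this time would be $d_m^0=\max_{k\le m}(t_k+S_{k,m})$. The effect of the
gate is measured by the {\it held work}
\[
Z(t)=\sum_{\text{probes }m}s_m1_{\{d_m^0\le t<d_m\}} .
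\]
We bound $Z$ by processes that depend only on the input of the module. These will be
independent across modules, even when the modules share a gate.

Let $U_0(t)$ be the supremum over $v\le t$ of the work entering the module in $[v,t]$
minus $(t-v)/8$. This is the stationary work in a stable $M/G/1$ queue, so it has an
exponential moment. Put $U(t)=2+2U_0(\lceil t\rceil)$. Then
\begin{equation}\label{eq:U}
\sum_ms_m1_{\{e_m\le t,\ d_m^0\ge v\}}\le U(t)+(t-v)/4,\qquad v\le t .
\end{equation}
To see this, let $t'=\lceil t\rceil$. By \eqref{eq:gap}, for each job $m$ in the sum
there is $k\le m$ with
\[
v\le1+e_k+2S_{k,m}\le1+e_k+2U_0(t')+(t'-e_k)/4 .
\]
So $t'-e_m\le\frac43(t'-v+1+2U_0(t'))$, and \eqref{eq:U} follows from the definition
of $U_0(t')$.

For $w>0$ and $\tau_0\ge1$ define the stationary processes
\begin{align*}
Z^w(t)&=\sum_{\text{probes }m}s_m1\big\{d_m^0\le t<d_m^0+w+nw1_{\{s_{m+1}\le nw\}}\big\},\\
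Z^{\rm on}(t)&=\sum_{\text{tight }m}s_m1\big\{d_m^0\le t<d_m^0+s_{m+1}\le t_m+\tau_0\big\}.
\end{align*}
By Campbell's formula and Lemma \ref{lem:line},
\begin{equation}\label{eq:means}
\E Z^w(0)=\frac w{20}\big(1+nG((0,nw])\big),\qquad
\lim_{\tau_0\to\infty}\E Z^{\rm on}(0)\ge2\kappa .
\end{equation}

\begin{lem}\label{lem:response}
Every probe has $d_m\ge d_m^0$. Let $W$ be the workload of the gate.
\begin{enumerate}
\item[(i)] If $W\ge w_1>1/n$ on $[t-\tau_0,t]$, then $Z(t)\ge Z^{\rm on}(t)$.
\item[(ii)] If $W(v)\le\Delta+(t-v)/4$ for all $v\le t$, then $Z(t)\le2U(t)+\Delta$.
\item[(iii)] If, in addition to the hypothesis of {\rm(ii)}, $W\le w$ on
$[t-\tau,t]$ and $2U(t)+2\Delta\le\tau$, then $Z(t)\le Z^w(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
A probe $m$ reaches the merge station after all jobs of smaller index. So for
$k\le m$, the jobs $k,\dots,m$ are all served there during $[t_k,d_m]$. This gives
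$d_m\ge d_m^0$. If $m$ is tight and spends more than $1/n$ at the gate, then job
$m+1$ is also served in that interval, and $d_m\ge d_m^0+s_{m+1}$. This proves (i).

For (ii), a probe counted in $Z(t)$ is at the gate or at the merge station at time
$t$. If it is at the gate, then $t-t_m\le W(t_m)$, so $t-t_m\le4\Delta/3$. Suppose the
merge station is in a busy period that began at time $u\le t$. Let $v$ be the earliest
release time among the jobs that reached it in $[u,t]$. Then $u\le v+\Delta+(t-v)/4$,
and $t-u\le U(t)+(t-v)/4$ by \eqref{eq:U}. Hence $t-v\le2U(t)+2\Delta$. So all these
jobs, and all probes counted in $Z(t)$, were released in $[t-2U(t)-2\Delta,t]$.
Another use of \eqref{eq:U} proves (ii).

In case (iii), each of these jobs spends at most $w$ at the gate. A probe that is at
the gate at time $t$ has $t<t_m+w\le d_m^0+w$. For a probe $m$ at the merge station,
$d_m-u$ is the work served in the busy period up to and including $m$. Let $k$ be the
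smallest index served in that time, so that $u\le t_k+w$. The jobs of index at most
$m$ contribute at most $S_{k,m}$. The jobs of larger index were released in
$(t_m,t_m+w]$, so by \eqref{eq:gap} their work is at most $nw1_{\{s_{m+1}\le nw\}}$.
Thus $d_m\le d_m^0+w+nw1_{\{s_{m+1}\le nw\}}$.
\end{proof}

So a gate delay just above $1/n$ holds back mean work at least $\kappa$, while a much
smaller delay $w$ holds back only about $w/20$. The first effect will propagate a
pulse, and the second will damp everything after it.

\subsection{A chain of gates}
We fix the constants in the following order.
\begin{itemize}
\item Put $w_1=\kappa/3200$. Take $n>1/w_1$, and then $\tau_0\ge1$ with
$\E Z^{\rm on}(0)\ge\kappa$.
\item Take $w\le\min(w_1,1/(n+1))$ so small that $\E Z^v(0)\le v/10$ for all $v\le w$.
This is possible by \eqref{eq:means}.
\item Put $\Delta=\E U(0)+1\ge3$ and
$Y_i(t)=(2U(t)+\Delta)1_{\{2U(t)+2\Delta>2^i\tau\}}$. By Markov's inequality we can take
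$\tau\ge1$ with $\E Y_i(0)\le2^{-i}w$ for all $i\ge0$.
\item Take $\eps>0$ with $\eps(\tau+2\tau_0+2)\le w_1$. Put $\tau'=\tau+2w/\eps$ and
$\xi_j=2^{-j}\eps w/100$.
\end{itemize}

Let $J\ge1$ and $M\ge20$ be integers, and put $M_j=400^jM$. For $-1\le j\le J$ there is
a {\it stream} $j$ of rate $M_j/20$. For $0\le j<J$ it consists of the probes of $M_j$
modules, all of which use gate $j$. After their merge stations, these probes visit gate
$j+1$ and leave. Stream $-1$ is a Poisson stream that visits only gate $0$. Stream $J$,
the {\it output stream}, is a Poisson stream that visits only gate $J$.

Thus gate $j$ serves streams $j-1$ and $j$. We give it speed
$c_j=(M_{j-1}+M_j)/(20(1-\eps))$, so that its load is $1-\eps$. Write $W_j$ and $N_j$
for its workload and net input. Let $z_j(t)$ be the sum of $Z(t)$ over the modules of
stream $j$, divided by $c_{j+1}$, and put $z_{-1}=0$. Note that
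\begin{equation}\label{eq:ratio}
1/40\le M_j/c_{j+1}\le1/20 .
\end{equation}

For a module, let $X_1(t)$ and $X_2(t)$ be the work of the probes with $e_m\le t<t_m$
and with $e_m\le t<d_m^0$, respectively. Let $H\ge2$ and write $\bar t=[-H-t]^+$. Let
$\Omega_0$ be the event on which the following hold for all $u\le t\le H$.
\begin{enumerate}
\item[(a)] For each $j$, the work entering the network on stream $j$ in $(u,t]$ is
within $M_j\xi_j(1+t-u+\bar t\,)/200$ of its mean. For $j=-1$ this is required only if
$(u,t]$ does not meet $(0,1]$.
\item[(b)] For $0\le i\le j<J$, the average over the modules of stream $j$ of each of
$X_1(t)$, $X_2(t)$, $Z^{\rm on}(t)$, $Z^{2^{-i}w}(t)$, $U(t)$ and $Y_i(t)$ is within
$\xi_j(1+\bar t\,)/200$ of its mean.
\item[(c)] The work entering on stream $-1$ in $(0,1]$ lies in $[c_0,2c_0]$.
\end{enumerate}

\begin{lem}\label{lem:event}
There is a constant $C'$ such that $\Prob(\Omega_0)\ge H^{-C}$ when
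$M=\lceil C'\log H\rceil$.
\end{lem}
\begin{proof}
The processes $U$ and $Y_i$ are constant between integers. On $[0,1]$, each of the other
processes in (b) is its initial value, plus the work of the terms that have started,
minus the work of the terms that have ended. By \eqref{eq:U}, all three parts are at most
$U(1)+C$. The last two are nondecreasing, and have linear means by stationarity. So it
suffices to check (a), and (b) for each part, on a grid of mesh $\xi_j/C$ and with a fixed
fraction of the tolerance.

By Bernstein's inequality, one check fails with probability at most
$2\exp(-M_j\xi_j^2(1+t-u+\bar t\,)/C)$ in case (a), and at most
$2\exp(-M_j\xi_j^2(1+\bar t\,)/C)$ in case (b). For large $M$, the probability that (a) or
(b) fails is therefore at most
\[
CH\sum_{j\ge-1}(j+2)4^j\exp(-100^jM/C),
\]
which is at most $1/2$ if $C'$ is large. The event (c) is independent of (a) and (b). With
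probability at least $e^{-CM}$, stream $-1$ has exactly $\lceil3c_0/2\rceil$ arrivals in
$(0,1]$. Given this, (c) has probability at least $1/2$ by the law of large numbers.
\end{proof}

Fix this $M$. The work of stream $j$ released in $(u,t]$ is the work entering in $(u,t]$
plus the sum of $X_1(u)-X_1(t)$ over its modules. Since $d_m\ge d_m^0$, the same holds for
the work leaving the merge stations, with $X_2+Z$ in place of $X_1$. Hence on $\Omega_0$,
for $u\le t\le H$,
\begin{equation}\label{eq:net}
N_j(u,t)=-\eps(t-u)+z_{j-1}(u)-z_{j-1}(t)\pm\xi_j(1+t-u+\bar t\,).
\end{equation}
The only exception is for $j=0$ and intervals that meet $(0,1]$, where a term in
$[-1/400,2]$ must be added. By (c), $W_0(1)\ge N_0(0,1)\ge1/2$.

\begin{lem}\label{lem:apriori}
On $\Omega_0$ we have $W_j(t)\le\Delta+\eps\bar t/4$ for all $j$ and all $t\le H$.
\end{lem}
\begin{proof}
Recall that $W_j(t)=\sup_uN_j(u,t)$. For $j=0$, \eqref{eq:net} gives
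$W_0(t)\le2+\xi_0(1+\bar t\,)$. Suppose the claim holds for $j$. Apply Lemma
\ref{lem:response}(ii) with $\Delta+\eps\bar u/4$ in place of $\Delta$. With (b) and
\eqref{eq:ratio}, this gives $z_j(u)\le\Delta/4+\eps\bar u/16$. Since
$\bar u\le\bar t+t-u$, the claim for $j+1$ follows from \eqref{eq:net}.
\end{proof}

\begin{defn}
Let $I=[T_0,T_1]$ be either $[-H,0]$ or $[1,H]$. Gate $j$ {\it settles} at $t\in I$ if
\[
W_j\le2^{-i}w\quad\text{on }[t+(2^i-1)\tau',T_1],\qquad0\le i\le j .
\]
It {\it fires} at $t$ if, in addition, $W_j\ge w_1$ on an interval
$[t'-\tau_0-1,t']\subset I$ with $t-6w_1/\eps\le t'\le t$.
\end{defn}

\begin{lem}\label{lem:fire}
Put $C_*=\tau+2\Delta/\eps$ and let $H\ge C_*+1$. On $\Omega_0$, gate $0$ settles by time
$T_0+C_*$, and it fires by that time if $I=[1,H]$. If gate $j<J$ settles, or fires, at
$t\le T_1-C_*$, then gate $j+1$ does the same at some $t^+\le t+C_*$.
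\end{lem}
\begin{proof}
Suppose gate $j$ settles at $t$. Let $i\le j$ and $v=2^{-i}w$, and put
$I_i=[t+(2^i-1)\tau'+2^i\tau,T_1]$. Lemmas \ref{lem:response} and \ref{lem:apriori} give
$Z\le Z^v+Y_i$ on $I_i$ for each module of stream $j$. So $z_j\le v/8$ there, by (b) and
\eqref{eq:ratio}. By \eqref{eq:net}, for $u\le u'$ in $I_i$,
\begin{equation}\label{eq:drain}
-2\eps(u'-u)-v/4\le N_{j+1}(u,u')\le-\eps(u'-u)/2+v/4 .
\end{equation}

Let $t^+$ be the first time from $t+\tau$ on at which $W_{j+1}\le w/2$. By \eqref{eq:refl},
\eqref{eq:drain} with $i=0$, and Lemma \ref{lem:apriori}, we have $t^+\le t+C_*$, and
$W_{j+1}\le w$ on $[t^+,T_1]$. Then \eqref{eq:drain} with general $i$ gives
$W_{j+1}\le v/2$ from time
\[
t^++(2^i-1)\tau'+2^i\tau+2w/\eps\le t^++(2^{i+1}-1)\tau'
\]
on. So gate $j+1$ settles at $t^+$.

Suppose gate $j$ fires at $t$. Lemma \ref{lem:response}(i), (b) and \eqref{eq:ratio} give
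$z_j(t')\ge\kappa/80=40w_1$. Hence by \eqref{eq:net},
\[
W_{j+1}(t+\tau)\ge N_{j+1}(t',t+\tau)\ge40w_1-w/4-2\eps(6w_1/\eps+\tau)>3w_1 .
\]
The workload has no downward jumps, so $W_{j+1}(u)=3w_1$ at some $u\in(t+\tau,t^+)$. By
\eqref{eq:drain}, it then stays at least $w_1$ for a time $\tau_0+1$, and
$t^+\le u+6w_1/\eps$. So gate $j+1$ fires at $t^+$.

For gate $0$, the bounds \eqref{eq:drain} hold on all of $I$ with $v=w$, and
$W_0(1)\ge1/2>3w_1$. The same argument applies with $T_0$ in place of $t+\tau$.
\end{proof}

\subsection{The output stream}
Consider a stream whose route begins with the stations $i_1,\dots,i_k$. Its {\it age}
after these stations is
\[
\ell(t)=t-\sup\{u:f_{i_k}\circ\dots\circ f_{i_1}(u)\le t\}\ge0 .
\]
The function $t-\ell(t)$ is nondecreasing. By \eqref{eq:dep}, the jobs of the stream that
entered before $t-\ell(t)$ have left $i_k$ by time $t$, and those that entered after
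$t-\ell(t)$ have not. Directly from the definition,
\begin{equation}\label{eq:age}
\begin{aligned}
&\ell(t)\le ky&&\text{if all $k$ workloads are at most $y$ on }[t-ky,t],\\
&\ell(t)\ge ky&&\text{if all $k$ workloads are at least $y$ on }[t-ky,t].
\end{aligned}
\end{equation}
The following summary is all that we use below.

\begin{coro}\label{coro:amp}
There is a constant $C_0\ge2$ with the following property. For all $J\ge1$ and
$H\ge C_0J$, the network above has at most $C_0$ hops per route and loads at most
$1-1/C_0$. Its output stream has rate $R\in[400^J,C_0400^J\log H]$. The number of stations
and the total arrival rate are at most $C_0R$. Let $\ell_0$ be the age of the output
stream after gate $J$. With probability at least $H^{-C_0}$, there is $t'\in[1,C_0J]$ such
that
\begin{align*}
\ell_0&\le C_0/H+2^{-J}&&\text{on }[-H/2,0],\\
\min(\ell_0,W_J)&\ge1/C_0&&\text{on }[t'-1,t'],\\
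\ell_0(t)&\le C_0/(t-t')+2^{-J}&&\text{for }t\in(t',H].
\end{align*}
\end{coro}
\begin{proof}
Routes have at most $n+3$ hops, and $R=M_J/20$; the other counts are immediate. On
$\Omega_0$, Lemma \ref{lem:fire} shows that gate $J$ settles in $[-H,0]$ by time
$-H+(J+1)C_*\le-3H/4$, and that it fires in $[1,H]$ by time $1+(J+1)C_*$. If it settles at
$t$, then \eqref{eq:age} gives $\ell_0\le2^{-i}w$ on $[t+2^i\tau',T_1]$ for $i\le J$. Also
$\ell_0\le\Delta$ on $[0,H]$ by Lemma \ref{lem:apriori}. These facts imply the first and
third bounds, with $t'$ as in the definition of firing. The second bound follows from that
definition and \eqref{eq:age}.
\end{proof}

\section{Lower bound for the tail}\label{s:lower}
We now pass the pulse through further stages, each of which at least doubles its height.
Put
\[
k=512,\qquad\theta=\frac1{300},\qquad h_0=\frac1{C_0},\qquad
\eta=\min\Big(\frac1{2k},\frac{\theta h_0^2}{4C_0}\Big).
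\]
Let $x$ be large, and let $j_*$ be the least integer with $2^{j_*}h_0>2kx$. Use Corollary
\ref{coro:amp} with $H=x^{12}$ and $J=\lceil C_2\log_2H\rceil$, where $C_2\ge1$ is a large
constant. Put $P=C_0J$ and $v_j=(4k)^j\,2C_0/H$. Since $4k=2^{11}$, for large $x$ we have
\begin{equation}\label{eq:v}
1/H\le v_j\le\theta h_0/10,\qquad0\le j\le j_* .
\end{equation}

Call the output stream {\it flow} $0$, and put $R_0=R$. For $1\le j\le j_*$ let
\[
\sigma_j=\frac{\theta}{32k}\min\Big(1,\frac{2^jh_0}{P}\Big),\qquad
\beta_j=1-\eta-\sigma_j\ge0.9 .
\]
{\it Stage} $j$ consists of $k$ new stations, each of speed $R_{j-1}/(k\beta_j)$. Flow
$j-1$ is split at random into $k$ subflows of equal rates. The $l$th subflow ends its route
by visiting the $l$th station of stage $j$. Flow $j$ is a new Poisson stream of rate
$R_j=\sigma_jR_{j-1}/(k\beta_j)$, and it visits all $k$ stations of stage $j$ in order. Let
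$\ell_j$ be its age after them. The new stations have load $1-\eta$, and each flow has at
most $k+1$ hops.

We have $R_{j_*}\ge R\,C^{-j_*}e^{-C\log^2J}$. So if $C_2$ and $x$ are large, then
$R_j\ge2^J$ for all $j$, and the new speeds are at least one. Consider the event that, for
each subflow and each interval in $[-H,H]$, the entering work differs from its mean by at
most $1/H$ times the rate of the subflow. (We split flow $j_*$ as well.) By Kolmogorov's
inequality, this fails with probability at most $Cj_*H^32^{-J}\le H^{-C_0}/2$ when $C_2$ is
large. Let $\Omega_1$ be its intersection with the event of Corollary \ref{coro:amp}. Then
$\Prob(\Omega_1)\ge H^{-C_0}/2$.

In the next two lemmas we work on $\Omega_1$ and suppose, for a contradiction, that
\begin{equation}\label{eq:contra}
\text{all stations of stages }1,\dots,j_*\text{ have workload at most $2x$ on }[-H,H].
\end{equation}
Fix a stage $j$. Let $W^l$ and $N^l$ be the workload and net input of its $l$th station. Let
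$\ell^l$ be the age of flow $j$ after the first $l-1$ stations, with $\ell^1=0$. By
\eqref{eq:age}, \eqref{eq:contra} and Corollary \ref{coro:amp}, all ages at time $-H/2$ are
less than $H/2$. So for $-H/2\le u\le t\le H$,
\begin{equation}\label{eq:stage}
N^l(u,t)=-\eta(t-u)+\beta_j\big(\ell_{j-1}(u)-\ell_{j-1}(t)\big)
+\sigma_j\big(\ell^l(u)-\ell^l(t)\big)\pm1/H .
\end{equation}

\begin{lem}\label{lem:clear}
Let $v\ge1/H$ and $[T,T']\subset[-H/2,H]$. Suppose $\ell_{j-1}\le v$ and all $W^l\le y$ on
$[T,T']$. Then on $[T+3ky/\eta,T']$ we have $\ell_j\le4kv$ and all $W^l\le4v$.
\end{lem}
\begin{proof}
Put $T_l=T+2ly/\eta$. Suppose that $W^1,\dots,W^{l-1}\le\min(4v,y)$ on $[T_{l-1},T']$. By
\eqref{eq:age}, $\ell^l\le4kv$ from time $T_{l-1}+ky$ on. From then on,
$N^l(u,t)\le-\eta(t-u)+3v$. By \eqref{eq:refl}, $W^l\le4v$ after a further time $y/\eta$,
and so on $[T_l,T']$. Induction and \eqref{eq:age} finish the proof.
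\end{proof}

Apply this lemma with $y=2x$ to each stage in turn, starting from $\ell_0\le v_0$ on
$[-H/2,0]$. Since $6kxj_*/\eta\le H/4$, we find that
\begin{equation}\label{eq:warm}
\text{the workloads of stage $j$ are at most $4v_{j-1}$ on }[-H/4,0].
\end{equation}

\begin{lem}\label{lem:double}
For each $0\le j\le j_*$ there are $h\ge2^jh_0$ and $t_*\in[0,H]$, with
$t_*\le P+h/\eta$, such that
\begin{enumerate}
\item[(i)] $\ell_j(t')\ge h$ for some $t'\in[0,t_*]$ with $t_*-t'\le h/(4\eta)$;
\item[(ii)] $\displaystyle\ell_j(t)\le\theta h\min\Big(1,\frac h{\eta(t-t_*)}\Big)+v_j$ for
$t\in[t_*,H]$.
\end{enumerate}
\end{lem}
\begin{proof}
For $j=0$, take $t'$ from Corollary \ref{coro:amp}, $h=h_0$ and $t_*=t'+h_0/(4\eta)$. Then
(ii) holds by the choice of $\eta$.

Assume the claim for $j-1$, with data $h,t_*$, and write $\ell=\ell_{j-1}$. By (ii) and
\eqref{eq:v}, $\ell\le2\theta h$ on $[t_*,H]$. We compare the stations of stage $j$ with
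\[
W^*(t)=\sup_{0\le u\le t}\big(\beta_j(\ell(u)-\ell(t))-\eta(t-u)\big),
\]
and we put $g=W^*(t_*)$. By (i), $g\ge0.9(1-2\theta)h-h/4\ge h/2$. For $u\in[0,t_*]$,
\[
\beta_j\ell(u)\le g+\eta t_*+2\theta h\le3.1g+\eta P .
\]
Hence $S=\sup_{[0,H]}\ell$ satisfies $h\le S\le4g+P$. Since $2^jh_0\le4g$, the choice of
$\sigma_j$ gives $4k\sigma_jS\le\theta g$.

By induction on $l$, using \eqref{eq:refl}, \eqref{eq:age}, \eqref{eq:stage} and
\eqref{eq:warm}, we have $\ell^l\le4kS$ on $[0,H]$ and $W^l\le\min(4S,2x)$ on $[-H/4,H]$.
So on $[0,H]$,
\[
|W^l-W^*|\le4v_{j-1}+4k\sigma_jS+1/H\le2\theta g .
\]
On $[t_*,H]$, the function $W^*$ is within $2\theta h\le4\theta g$ of $[g-\eta(t-t_*)]^+$.
Therefore
\begin{equation}\label{eq:ramp}
W^l(t)=[g-\eta(t-t_*)]^+\pm6\theta g,\qquad t\in[t_*,H],\quad1\le l\le k .
\end{equation}

The new data are $\hat h=kg/2\ge kh/4$ and $\hat t_*=t_*+\hat h/(4\eta)$. Clearly
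$\hat t_*\le P+\hat h/\eta$. By \eqref{eq:contra} and \eqref{eq:ramp} we have $g\le4x$, so
$\hat t_*\le H$. By \eqref{eq:ramp}, all $W^l\ge g/2$ on $[t_*,t_*+\hat h]$. So
$\ell_j(t_*+\hat h)\ge\hat h$ by \eqref{eq:age}, which gives (i).

For (ii), let $t\in[\hat t_*,H]$ and $T=(t_*+t)/2$, so that $T-t_*=t-T\ge kg/(16\eta)$. On
$[T,H]$ we have
\[
W^l\le y:=6\theta g,\qquad\ell\le v:=\frac{2\theta h^2}{\eta(t-t_*)}+v_{j-1}.
\]
Since $3ky/\eta\le t-T$, Lemma \ref{lem:clear} applies. With $h\le4\hat h/k$ and $k=512$, it
gives
\[
\ell_j(t)\le4kv\le\frac{\theta\hat h^2}{4\eta(t-t_*)}+v_j .
\]
As $t-t_*$ is at least $\hat h/(4\eta)$ and at least $t-\hat t_*$, this proves (ii).
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:lower}.}
Under \eqref{eq:contra}, we have $\ell_{j_*}\le2kx$ on $[0,H]$ by \eqref{eq:age}. This
contradicts Lemma \ref{lem:double}(i). So on $\Omega_1$, some station of some stage $j$ has
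workload at least $2x$ at some time in $[-H,H]$. The first such time is a stopping time.
With conditional probability at least $1/2$, a job enters flow $j$ within one time unit
after it. That job must wait for this workload to be served, so its sojourn time exceeds
$2x-1\ge x$. By stationarity,
\[
(2H+1)\Lambda\,\Prob\{D>x\}\ge H^{-C_0}/4 .
\]
Both $H$ and $\Lambda\le C400^J\log H$ are bounded by powers of $x$. The hop counts are at
most $\max(C_0,k+1)$, and the loads are at most $1-\eta$.\hfill$\blacksquare$

\section{Analysis of the mean sojourn time}\label{s:mean}
The amplifier already has one station at which the independence assumption fails by a large
factor. But it also has many other stations, each of which contributes to \eqref{eq:K}. To
change the average over the whole network, we copy the pulse into larger and larger streams,
using a few stations in heavy traffic.

Let $J$ be large, and use Corollary \ref{coro:amp} with $H=\lceil2C_0J\rceil$. Put
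$u=\lceil4C_0^2\rceil+1$. For a stationary stream of jobs $\mathcal A$, let
$\Phi(\mathcal A)$ be the mean absolute deviation, about its mean, of the work that
$\mathcal A$ carries in $(0,u]$.

\begin{lem}\label{lem:start}
There is a constant $C_3\ge1$ such that, for large $J$, the output stream on leaving gate $J$
has $\Phi\ge\varphi:=RJ^{-C_3}$.
\end{lem}
\begin{proof}
By Kolmogorov's inequality, outside an event of probability $CH/R\le H^{-C_0}/2$, the work
entering this stream in every subinterval of $[-H,H]$ is within $R/(4C_0)$ of its mean. On the
event of Corollary \ref{coro:amp}, an integer $i\in[t'-1,t']$ has
$\ell_0(i)-\ell_0(i+u)\ge1/(2C_0)$. If both events occur, the work leaving in $(i,i+u]$ is at
least $Ru+R/(4C_0)$. Summing over $0\le i\le H$ and using stationarity gives
$(H+1)\Phi\ge RH^{-C_0}/(8C_0)$.
\end{proof}

Put $K=256JR/\varphi$ and $\delta=\varphi/(16u)\le R$. A {\it round} applied to a stream
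$\mathcal A$ of rate $R'\ge R$ adds four stations of speed $c=(K+1)R'+\delta$. The stream
$\mathcal A$ visits them in order and leaves the network. Each of the four also serves its own
new Poisson stream of rate $KR'$. The jobs of these four streams, on leaving their stations,
form the stream $\mathcal A'$ of rate $4KR'$. Let $\mu_2$ be the second moment of $G$.

\begin{lem}\label{lem:round}
Let $J$ be large. Suppose $\Phi(\mathcal A)\ge\varphi$, and suppose the mean unfinished work
$c\,\E W$ is at most $JR$ at each of the four stations. Then
\[
2\Phi(\mathcal A)\le\Phi(\mathcal A')\le\sqrt{4KR'u\mu_2}+8(JR+\mu_2).
\]
\end{lem}
\begin{proof}
Consider one of the stations, and put $V=c\,\E W$. The work already done on the job in service
has mean at most $\mu_2$. So the sizes of the jobs present have mean sum at most $V+\mu_2$.
Comparing the departures of the new streams with their Poisson arrivals now gives the upper
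bound.

Poisson arrivals see time averages, so a new job waits for a mean time $V/c$, independently of
its size. By Little's law, the waiting new jobs have mean number and mean work $KR'V/c$. Hence
the sizes of the jobs of $\mathcal A$ present have mean sum at most
\[
V(1-KR'/c)+\mu_2\le2V/K+\mu_2\le\varphi/128+\mu_2 .
\]
So the work of $\mathcal A$ leaving this station in $(0,u]$ differs from the work of
$\mathcal A$ entering the round in $(0,u]$ by at most $\varphi/16+8\mu_2$ in $L^1$.

The capacity that the station leaves unused in $(0,u]$ has mean $\delta u$. So the total work
leaving it in $(0,u]$ is within $2\delta u+2\mu_2$ of its mean in $L^1$. Subtracting, the
centered work of its new stream leaving in $(0,u]$ equals minus the centered work of
$\mathcal A$ entering the round, up to an $L^1$ error of $3\varphi/16+10\mu_2\le\varphi/2$.
Summing over the four stations gives
$\Phi(\mathcal A')\ge4\Phi(\mathcal A)-2\varphi\ge2\Phi(\mathcal A)$.
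\end{proof}

\noindent{\it Proof of Theorem \ref{thm:mean}.}
For (i), take the route $r$ of the output stream. Its mean sojourn time is at least $\E W_J$,
and $\E W_J\ge H^{-C_0-1}/C_0$ by Corollary \ref{coro:amp} and stationarity. On the other hand
$D_{\rm K}(r)\le C_0/R\le C_0400^{-J}$. The ratio tends to infinity with $J$.

For (ii), start with the stream of Lemma \ref{lem:start} and apply successive rounds,
$\lceil\log_2(10JR/\varphi)\rceil\le C\log J$ of them. Each route involved has at most five
hops. Since $K$ is polynomial in $J$, all new rates and speeds are at most $Re^{C\log^2J}$.
Since $R\ge400^J$, the upper bound in Lemma \ref{lem:round} is at most $9JR$ in every round.
If every new station had mean unfinished work at most $JR$, the lower bound would give
$\Phi\ge10JR$ after the last round. So some new station has mean unfinished work $V>JR$.

As in the proof of Lemma \ref{lem:round}, the mean number of jobs at that station is at least
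$KR'V/c\ge JR/2$. By Little's law, $\Lambda\,\E D\ge JR/2$. Each new station has
$\rho_i/(1-\rho_i)\le c/\delta\le e^{C\log^2J}$. With Corollary \ref{coro:amp}, this gives
\[
\Lambda D_{\rm K}\le C_0^2R+Ce^{C\log^2J}\log J\le CR .
\]
Thus $\E D/D_{\rm K}\ge J/C$, and $J$ is arbitrary.\hfill$\blacksquare$

\end{document}
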